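\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\st}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{\bf Angular momentum coherent states of an arbitrary rigid body:\\ exact clones and exact revivals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Intelligent wave packets with a complex squeezing parameter are studied for a free rigid body with arbitrary moments of inertia. All those that split into exact clones are determined, provided their angular momenta form a set of positive upper density. An asymmetric top has such packets if and only if its rotational constants are in arithmetic progression. They can then be concentrated on four orientations, spinning about the unstable axis. For every other asymmetric top, no wave packet containing almost all angular momenta has even one exact revival.
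\end{abstract}

This paper concerns the exact cloning of rotational wave packets (WP), which Arvieu and Rozmej [1] exhibited for a linear rotor with spectrum $\omega_0I(I+1)$. We treat the general free rigid body, whose hamiltonian is ($\hbar=1$)
\begin{equation}
H=AJ_1^2+BJ_2^2+CJ_3^2,\qquad A\ge B\ge C>0 .
\end{equation}
It acts on $L^2(SO(3))=\bigoplus_{I\ge0}V_I\otimes V_I$, where $V_I$ has integer spin $I$. The space-fixed components $L_x,L_y,L_z$ act on the first factor, with basis $|I,M\rangle$. The body-fixed components $J_i$ act on the second, with basis $|K\rangle$. The linear rotor is the subspace $K=0$ of a symmetric top. We put $\lambda_I=I(I+1)$ and denote by $\Sigma_I\subset[C\lambda_I,A\lambda_I]$ the set of levels of angular momentum $I$. The top is asymmetric if $A>B>C$, and its asymmetry parameter is $\kappa=(2B-A-C)/(A-C)$.

The \emph{support} of a WP $\Psi=\sum_I\Psi_I$ is the set of $I$ with $\Psi_I\ne0$. We call a set of integers \emph{ample} if it has positive upper density, as does any infinite arithmetic progression. A WP is \emph{intelligent} if
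\begin{equation}\label{int}
(L_x+\ii\eta L_y)\Psi=\zeta\Psi
\end{equation}
for some complex $\eta$ and $\zeta$. This class contains the states of [1] and allows arbitrary weights for the partial waves.

We first construct a family of WP for the asymmetric top with $\kappa=0$. With $K$ measured along the intermediate axis, $H-B\lambda_I$ is proportional to $J_+^2+J_-^2$, and
\begin{equation}\label{mat}
\langle K+2|J_+^2|K\rangle=\sqrt{(I-K)(I-K-1)(I+K+1)(I+K+2)} .
\end{equation}
For each parity of $K$ this gives a tridiagonal matrix with zero diagonal and nonzero off-diagonal entries. The odd block has even size and is invertible. The even block has odd size and a one-dimensional kernel. Each $V_I$ therefore contains exactly one state $\chi^0_I$ of energy $B\lambda_I$. We call these states the \emph{central band}. For $I=2m$, the recurrence given by (\ref{mat}) yields
\begin{equation}\label{chi}
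\chi^0_I=Z_m^{-1/2}\sum_{j=0}^m(-1)^j\sqrt{w_jw_{m-j}}\;|I-4j\rangle,\qquad
\frac{w_{j+1}}{w_j}=\frac{(4j+1)(4j+2)}{(4j+3)(4j+4)},
\end{equation}
with $w_0=1$ and $Z_m=\sum_jw_jw_{m-j}$. The WP
\begin{equation}\label{Phi}
\Phi=\sum_Ig_I\,|I,I\rangle\otimes\chi^0_I
\end{equation}
have three properties.
\begin{enumerate}
\item They obey (\ref{int}) with $\eta=1$, $\zeta=0$, and so are minimum uncertainty states.
\item They evolve with the spectrum $BI(I+1)$ of a linear rotor, although the body has no axis of symmetry.
\item Take $g_{2m}=(e^{-N}N^m/m!)^{1/2}$ and $g_{2m+1}=0$. As $N\to\infty$, the density $|\Phi|^2$ concentrates on four orientations, in each of which the intermediate axis lies along $Oz$.
\end{enumerate}

Only the third needs a proof. In Euler angles let
\[
F=\cos^4(\theta/2)\,e^{2\ii(\phi+\psi)}-\sin^4(\theta/2)\,e^{2\ii(\phi-\psi)} .
\]
This function is continuous on $SO(3)$ and $|F|\le1$. It equals $1$ only at $\theta=0$, $\phi+\psi=0,\pi$ and at $\theta=\pi$, $\phi-\psi=\pm\pi/2$. For even $I-K$, the wave function of $|I,I\rangle|K\rangle$ is a positive multiple of $e^{\ii I\phi+\ii K\psi}\cos^{I+K}(\theta/2)\sin^{I-K}(\theta/2)$. Hence
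\[
F\,|I,I\rangle|K\rangle=|I+2,I+2\rangle\big(n_K|K+2\rangle-n_{-K}|K-2\rangle\big),\qquad
n_K=\prod_{i=1}^4\Big(\frac{I+K+i}{2I+1+i}\Big)^{1/2}.
\]
The matrix element of $F$ between the normalized partial waves $2m$ and $2m+2$ is thus
\[
F_m=\frac{2}{\sqrt{Z_mZ_{m+1}}}\sum_{j=0}^mw_j\sqrt{w_{m-j}w_{m+1-j}}\;n_{2m-4j}\le1 .
\]
By (\ref{chi}), $w_j\sim c/j$ for some $c>0$, so that $Z_m\sim2c^2(\log m)/m$. All terms of $F_m$ are positive, and those with $j\le m/\log m$ already contribute $1+o(1)$. Also $\sum_mg_{2m}g_{2m+2}\ge\sqrt{N/(N+1)}$ by Jensen's inequality. Therefore $\langle F\rangle=\sum_mg_{2m}g_{2m+2}F_m\to1$, which proves property 3.

Intelligent spin states go back to [3] and fractional revivals to [4]. Refs.~[1,2] found exact clones on the sphere for $\eta=\pm1$ and deformed copies, called mutants, for other values of $\eta$. Ref.~[2] also found clones for symmetric tops with commensurate moments, where the copies may in addition be turned about the symmetry axis. For asymmetric tops partial revivals have been observed [5,6], and full revivals are regarded as excluded by the irregular spacing of the levels [6]. The central level at $\kappa=0$ is classical [7], and it appears in work on countertwisting [8] and on the tennis racket effect [9]. The difficult question is whether other commensurate sequences lie hidden among the $2I+1$ levels available for each $I$. We know of no earlier result on this question.

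We now turn to the time evolution $\Psi(t)=e^{-\ii Ht}\Psi$. Following the scenario of [4], we say that $\Psi$ \emph{clones} if there are a space-fixed axis $\mathbf e$, a time $T>0$ and a real $\Omega$ such that, for every integer $n\ge1$,
\begin{equation}\label{clone}
\Psi(T/n)=\sum_{s=0}^{n-1}c_{ns}\,\exp\Big[-\ii\,\frac{\Omega T+2\pi s}{n}\,L_{\mathbf e}\Big]\Psi
\end{equation}
for some coefficients $c_{ns}$. Thus $\Psi(T/n)$ is a superposition of equally spaced rotated copies of $\Psi$, in a pattern that may drift uniformly. By iteration the same holds at all times $mT/n$. We say that $\Psi$ \emph{revives} if $\Psi(t)$ is proportional to $\Psi$ for at least one $t>0$.

\st{Theorem 1.} \emph{An intelligent WP with ample support clones if and only if $\eta=\pm1$, $\Psi=\sum_Ig_I|I,\pm I\rangle\otimes\chi_I$, and one of the following holds on its support:
\begin{enumerate}
\item the top is spherical, and the $\chi_I$ are arbitrary;
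\item the top is symmetric, and $\chi_I$ is a combination of the states with $K=\pm(\alpha I+\beta)$ along the symmetry axis, for fixed $\alpha,\beta$;
\item the top is asymmetric with $\kappa=0$, and $\chi_I=\chi_I^0$.
\end{enumerate}
The condition $\eta=\pm1$ is necessary as soon as the support is infinite.}

\st{Theorem 2.} \emph{Let $\Psi$ be any reviving WP of an asymmetric top, intelligent or not.
\begin{enumerate}
\item If $\kappa$ is rational or transcendental, the $I$ for which $\Psi_I$ has a component outside the central band have density zero. For $\kappa\neq0$ there is no central band, so the whole support has density zero.
\item For every $\kappa\ne0$, the support of $\Psi$ does not have density one.
\end{enumerate}
Consequently a rigid body has a reviving WP with support of density one if and only if}
\[
(A-B)(B-C)(A-2B+C)=0 .
\]

The proofs use two lemmas on asymmetric tops. Both start from the separation of variables of Kramers and Ittmann [10], rederived in [11]. Let $f(x)=(x-A)(x-B)(x-C)$. Then $E\in\Sigma_I$ if and only if Lam\'e's equation
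\begin{equation}\label{lame}
4f\Lambda''+2f'\Lambda'=(\lambda_Ix-E)\Lambda
\end{equation}
has a solution $\Lambda=\sqrt g\,\Pi$, where $g$ is a monic divisor of $f$ and $\Pi\ne0$ is a polynomial of degree $(I-\deg g)/2$.

The first lemma is arithmetic. The idea of reducing (\ref{lame}) modulo primes comes from the study of its algebraic solutions [12]. For an odd prime $p$, let $h$ be the coefficient of $x^{p-1}$ in $f^{(p-1)/2}$. In characteristic $p$ this is the Hasse invariant of the curve $y^2=f(x)$, and the derivation $D=2y\,d/dx$ obeys $D^p=hD$ [13]. There $h=-(d/dx)^{p-1}f^{(p-1)/2}$, so $h$ is unchanged by a common shift of $A,B,C$. It is homogeneous of degree $(p-1)/2$ in them.

\st{Lemma 1.} \emph{Let $E\in\Sigma_I$ and let $p$ be an odd prime dividing $\lambda_I$. Map $\mathbb Z[A,B,C,E]$ homomorphically into a field $\mathbb F$ of characteristic $p$, in such a way that $A,B,C$ remain distinct. Then, in $\mathbb F$,
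\begin{equation}\label{alt}
E=0\qquad\text{or}\qquad(-E)^{(p-1)/2}=h .
\end{equation}
If $A,B,C$ are mapped into the prime field $\mathbb F_p$, then $h\ne\pm1$. In particular, $E=0$ if $\mathbb F=\mathbb F_p$.}

\st{Proof.} With $f=g\tilde g$, equation (\ref{lame}) reads
\[
4f\Pi''+(4\tilde gg'+2f')\Pi'+(2\tilde gg''+\tilde g'g'-\lambda_Ix+E)\Pi=0 .
\]
This operator preserves the polynomials of degree at most $(I-\deg g)/2$, and its matrix has entries in $\mathbb Z[A,B,C,E]$. Its determinant vanishes, and so it vanishes in $\mathbb F$. Hence (\ref{lame}) has a nonzero solution in the field $\mathbb F(x,y,\sqrt g)$. The identity $D^p=hD$ holds in this field, since derivations extend uniquely to separable extensions. As $\lambda_I=0$ in $\mathbb F$, equation (\ref{lame}) is $D^2\Lambda=-E\Lambda$. Applying $D^{p+1}=hD^2$ to $\Lambda$ gives (\ref{alt}).

Now let $A,B,C\in\mathbb F_p$. Since $\deg f^{(p-1)/2}<2(p-1)$, summing this polynomial over $\mathbb F_p$ shows that $h$ is the residue of the integer
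\begin{equation}\label{tau}
\tau_p=-\sum_{x\in\mathbb F_p}\Big(\frac{f(x)}p\Big),
\end{equation}
written with Legendre symbols. This is a sum of $p-3$ terms $\pm1$. It is even and $|\tau_p|\le p-3$, so $\tau_p\not\equiv\pm1$. Finally, a nonzero $E\in\mathbb F_p$ has $(-E)^{(p-1)/2}=\pm1$. \hfill$\Box$

\medskip
Suitable maps exist for any real $A,B,C$. Let $R\subset\mathbb R$ be a finitely generated ring containing $A,B,C$ and the inverses of their differences. By the Nullstellensatz, $R$ has a homomorphism into a Galois number field $\mathbb K$, and a given transcendental element of $R$ can be sent to any algebraic number outside a finite set [14]. We call this a \emph{specialization}. For all but finitely many $p$, the image can be reduced modulo every prime ideal $\mathfrak p$ above $p$. The residue field is $\mathbb F_p$ when $p$ splits completely in $\mathbb K$. These split primes have $\sum1/p=\infty$. By the sieve of Eratosthenes, every ample set therefore contains multiples of arbitrarily large split primes.

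The second lemma is a quantization rule, obtained by the usual comparison with Bessel functions [15]. It concerns levels of the form $a\lambda_I$. The substitution $(A,B,C,E)\to(-C,-B,-A,-E)$ preserves the form of (\ref{lame}), so it suffices to treat $a\le B$.

\st{Lemma 2.} \emph{Let $C\le a\le B$, $a\lambda_I\in\Sigma_I$, $k=I+\frac12$ and $\ell=\int_B^A\sqrt{(x-a)/(-4f)}\,dx$. For some integer $n$,
\begin{align}
k\ell-\frac{\pi n}8&=\frac ck+O\Big(\frac Y{k^2}\Big)&&\text{if }a<B,\ k\ge Y,\label{q1}\\
k\ell-\frac{\pi n}8&=-\frac{\kappa}{16\sqrt{1-\kappa^2}}\,\frac{\log k}k+O\Big(\frac1k\Big)&&\text{if }a=B.\label{q2}
\end{align}
Here $Y=Y_0(B-a)^{-M_0}$, and $c$ is independent of $I$ with $c_0\le c\le Y$. The positive constants $c_0,Y_0,M_0$ and the implied constants depend only on the top.}

\st{Proof.} On $[B,A]$ take $\Lambda$ real and put
\[
\xi=\int_B^x\sqrt{(x-a)/(-4f)}\,dx,\qquad v=\tfrac14\log(x-a),\qquad u=e^v\Lambda .
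\]
With primes now denoting $d/d\xi$, equation (\ref{lame}) becomes
\[
-u''+Wu=k^2u,\qquad W=\tfrac14+v''+v'^2,\qquad0<\xi\le\ell .
\]
Near $\xi=\ell$, $x$ is an even analytic function of $\xi-\ell$ and $\sqrt{A-x}$ is an odd one. Hence $u(\ell)u'(\ell)=0$.

If $a<B$, the same holds at $\xi=0$. We set $\nu=\frac12$ if $u(0)=0$ and $\nu=-\frac12$ if $u'(0)=0$. Since $x'^2=-4f/(x-a)$, both $W$ and $W'$ are bounded by a constant times a fixed power of $1/(B-a)$.

If $a=B$, the integral is elementary and gives $\cos2\ell=\kappa$ and $x-B=(A-C)\sin\xi\,\sin(2\ell-\xi)$. Therefore
\begin{equation}\label{W}
W=-\frac3{16}\Big(\frac1{\sin^2\xi}+\frac1{\sin^2(2\ell-\xi)}\Big)-\frac{\kappa}{8\sin\xi\,\sin(2\ell-\xi)} .
\end{equation}
In this case $u$ is $\xi^{\nu+1/2}$ times an analytic function, with $\nu=\pm\frac14$.

In both cases let $r=W-(\nu^2-\frac14)/\xi^2$, and define
\[
j_1=\sqrt{\pi k\xi/2}\,J_\nu(k\xi),\qquad j_2=\sqrt{\pi k\xi/2}\,Y_\nu(k\xi).
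\]
With $\gamma=\nu\pi/2+\pi/4$, these equal $\cos(k\xi-\gamma)$ and $\sin(k\xi-\gamma)$ up to $O(1/(k\xi))$ for $k\xi\ge1$, and the corresponding formulas hold for $j_i'/k$. For $|\nu|=\frac12$ there is no error. For $|\nu|=\frac14$ we have $j_i=O(\min\{1,(k\xi)^{1/4}\})$.

Write $u=b_1j_1+b_2j_2$ and $u'=b_1j_1'+b_2j_2'$. Then
\[
b_1'=-rj_2u/k,\qquad b_2'=rj_1u/k .
\]
The coefficients of this linear system have $L^1$ norm $O(\mu)$, where $\mu=k^{-1}\int|W|$ if $a<B$ and $\mu=k^{-1}\log k$ if $a=B$. So $(b_1,b_2)$ has a nonzero limit at $\xi=0$. The behaviour of $u$ there shows that $b_2=(j_1u'-j_1'u)/k$ tends to zero, and we normalize $b_1(0)=1$. Gronwall's inequality gives $(b_1,b_2)=(1,0)+O(\mu)$, and one more integration gives
\[
\arctan\frac{b_2(\ell)}{b_1(\ell)}=\frac1k\int_0^\ell rj_1^2\,d\xi+O(\mu^2).
\]
By the condition at $\ell$, this angle is congruent to $k\ell-\gamma$ modulo $\pi/2$. The congruence is exact if $a<B$ and holds up to $O(1/k)$ if $a=B$. Note that $\gamma$ is a multiple of $\pi/8$.

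If $a<B$, then $j_1^2=\frac12(1\pm\cos2k\xi)$, and an integration by parts gives (\ref{q1}) with $c=\frac12\int W$. As $v'$ vanishes at both ends,
\[
c=\frac\ell8+\frac12\int_0^\ell v'^2\,d\xi\ge\frac\ell8 ,
\]
and $\ell$ is at least its value at $a=B$. If $a=B$, then (\ref{W}) gives $r=-\kappa/(8\xi\sqrt{1-\kappa^2})+O(1)$. Together with $\int_0^\ell j_1^2\,d\xi/\xi=\frac12\log k+O(1)$, this gives (\ref{q2}). \hfill$\Box$

\medskip
We shall use the following remark twice. \emph{If the distance from $\alpha I+\beta$ to the integers tends to zero along a set $S$ without vanishing, then $S$ has density zero.} Indeed, for rational $\alpha$ this distance takes finitely many values, so $S$ is finite. For irrational $\alpha$ the gaps of $S$ must tend to infinity.

\st{Proposition.} \emph{Let the top be asymmetric, and let $P$ be a real polynomial with $P(I)\in\Sigma_I$ for all $I$ in an ample set $S$. Then $\kappa=0$ and $P(I)=B\lambda_I$.}

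\st{Proof.} The growth of the levels gives $\deg P=2$. Suppose that $P(0)\ne0$, and specialize a ring $R$ containing $1/P(0)$ and the coefficients of $P$. Choose a large split prime $p$ dividing some $I\in S$. In $\mathbb F_p$ we have $P(I)=P(0)\ne0$, contrary to Lemma 1. Thus $P(0)=0$. The same argument with $p\mid I+1$ gives $P(-1)=0$. Hence $P(I)=a\lambda_I$.

Unless $a=B$ and $\kappa=0$, the right side of (\ref{q1}) or (\ref{q2}) is nonzero for large $I$ and tends to zero. By the remark, $S$ would then have density zero. \hfill$\Box$

\st{Proof of Theorem 1.} Suppose that $\Psi$ clones and has infinite support. To each nonzero component of $\Psi$ with $H=E$ and $L_{\mathbf e}=M$, attach the number $\mathcal E=T(E-\Omega M)/2\pi$. By (\ref{clone}), $\exp(-2\pi\ii\mathcal E/n)$ depends only on $M$ modulo $n$. For any two components it follows that
\begin{equation}\label{cong}
\mathcal E-\mathcal E'\in(M-M')\,\mathbb Z .
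\end{equation}
In particular $M$ determines $E$.

Each component $\Psi_{IE}$ of given $I$ and $E$ satisfies (\ref{int}). Write $L_x+\ii\eta L_y=\mu_+L_++\mu_-L_-+\mu_0L_{\mathbf e}$, with ladder operators referred to $\mathbf e$. If $\mu_+\mu_-\ne0$, then (\ref{int}) is a three-term recurrence in $M$, so every nonzero $\Psi_{IE}$ contains $M=0$ or $M=1$. If $\mu_+\mu_-=0$ and $\mu_0\ne0$, the operator is triangular, so every nonzero $\Psi_{IE}$ contains $M=\zeta/\mu_0$. In both cases $\Psi$ has at most two energies, which is impossible because $E\ge C\lambda_I$. Hence $\mu_0=\mu_+\mu_-=0$. This means that $(1,\ii\eta,0)$ is a null vector orthogonal to $\mathbf e$. So $\eta=\pm1$ and $\mathbf e$ lies along $Oz$. The operator in (\ref{int}) is now nilpotent on $V_I$. After orienting $\mathbf e$ suitably we get $M=I$, and each $\Psi_I$ has a single energy $E_I$.

Next we use an argument of Hall and Ruzsa [16]. After subtracting a constant, the $\mathcal E_I$ are integers of size $O(I^2)$. Let $P$ be the polynomial of degree at most two that agrees with them at three points $I_1,I_2,I_3$ of the support, and let $d$ be a common denominator of its coefficients. By (\ref{cong}), $d(\mathcal E_I-P(I))$ is divisible by each $I-I_j$. The least common multiple of these three numbers grows like $I^3$, so $\mathcal E_I=P(I)$ for large $I$. For any other $I_0$ in the support, $d(\mathcal E_{I_0}-P(I_0))$ is then divisible by arbitrarily large numbers $I-I_0$, and vanishes too. Thus $E_I$ is a polynomial in $I$.

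For an asymmetric top the Proposition now gives case 3. For a symmetric top that is not spherical, $E_I=B\lambda_I+(A-2B+C)K_I^2$, so $K_I^2$ is a polynomial of degree at most two. Degree zero gives case 2. Degree one would allow only $O(\sqrt X)$ values $I\le X$. In degree two, write $K_I^2=(\alpha I+\beta)^2+c$ with $\alpha>0$. If $c\ne0$, then $|K_I|-\alpha I-\beta$ tends to zero without vanishing, which the remark excludes. This again gives case 2.

Conversely, in all three cases $E_I=\omega\lambda_I+\Omega I+E_0$ with $\omega>0$. Take $T=2\pi/\omega$. The sequence $\exp(-2\pi\ii\lambda_I/n)$ has period $n$. Since $L_{\mathbf e}=I$ on $\Psi_I$, its finite Fourier expansion is (\ref{clone}), as in [2,4]. \hfill$\Box$

\st{Proof of Theorem 2.} Let $S$ be the set of $I\ge1$ for which $\Psi_I$ contains an energy $E_I$ outside the central band. Both parts are proved by contradiction, so we assume that $S$ is ample. Since $\Psi$ revives, $E_I=\beta(\alpha+n_I)$ with integers $n_I$ and $\beta=2\pi/t$.

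We first show that $\alpha$ is rational. Otherwise we can specialize a ring containing $\alpha$, $\beta$ and $1/\beta$ so that the image $\alpha'$ of $\alpha$ is irrational. Then $\sigma\alpha'\ne\alpha'$ for some automorphism $\sigma$ of $\mathbb K$. Take a large split prime $p$ dividing some $I\in S$. Lemma 1 gives $\alpha'\equiv-n_I$ modulo every $\mathfrak p$ above $p$. Hence $\sigma\alpha'\equiv\alpha'$ modulo $\mathfrak p$, which is false for large $p$.

We may therefore choose the unit of energy so that all $E_I$ are integers. Let $q_I$ be the reduced denominator of $a_I=E_I/\lambda_I\in[C,A]$. By the Proposition, each value of $a_I$ is taken on a set of density zero. Consequently
\begin{equation}\label{small}
\{I\in S:\ q_I\le Q\}\ \text{has density zero for every fixed }Q .
\end{equation}

For a given specialization of $A,B,C$, call an odd prime $p$ \emph{good} if the reduction is defined and $h\ne\pm1$ modulo some $\mathfrak p$ above $p$. Call the other primes \emph{bad}. By Lemma 1 all large split primes are good, and a good prime that divides $\lambda_I$ also divides $E_I$. Let $\mathcal P$ be a set of good primes. Let $b(n)$ be the largest divisor of $n$ with no prime factor in $\mathcal P$, and let $s(n)=n/\prod_{p\mid n}p$. Then
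\begin{equation}\label{den}
q_I\le b(I)\,b(I+1)\,s(I)\,s(I+1).
\end{equation}
If $s(n)>Z$, then $n$ has a square divisor larger than $Z$. Such $n$ have upper density $O(Z^{-1/2})$.

\emph{Part 1.} Specialize so that $\kappa$ goes to a rational number $\kappa'\ne\pm1$. The images of $A,B,C$ have the form $m+\Delta$, $m+\kappa'\Delta$, $m-\Delta$. Each $(E_I-m\lambda_I)/\Delta$ is a root of the characteristic polynomial of $J_1^2+\kappa'J_2^2-J_3^2$ on $V_I$. That polynomial has rational coefficients and real roots, so $(a_I-m)/\Delta$ is totally real. Since $a_I$ takes at least two rational values, $\Delta$ is totally real.

Let $p$ be a large bad prime, and let $\tau_p$ be the sum (\ref{tau}) for $(x^2-1)(x-\kappa')$. Then $h\equiv\Delta^{(p-1)/2}\tau_p$, so $\Delta^{p-1}\tau_p^2\equiv1$ modulo $\mathfrak p$. If $\sigma$ is the Frobenius automorphism at $\mathfrak p$, this says that
\[
\varrho=\sigma\Delta/\Delta\equiv\tau_p^{-2}\pmod{\mathfrak p}.
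\]
Hence $\sigma\varrho\equiv\varrho$. There are only finitely many pairs $(\sigma,\varrho)$, so $\sigma\varrho=\varrho$ when $p$ is large. If $\sigma$ has order $d$, then $\Delta=\sigma^d\Delta=\varrho^d\Delta$. Thus $\varrho$ is a real root of unity, and $\tau_p^2\equiv\pm1$. Lemma 1 excludes the plus sign. Hasse's bound $\tau_p^2\le4p$ [13] now gives $\tau_p^2+1=jp$ with $1\le j\le4$. The sum of $1/p$ over the bad primes therefore converges.

Take for $\mathcal P$ all the good primes. The integers with a bad prime factor larger than $Z$ have upper density tending to zero as $Z\to\infty$. For the other integers, $b(n)\le Z!\,s(n)$. By (\ref{den}), $q_I$ is bounded on an ample subset of $S$. This contradicts (\ref{small}).

\emph{Part 2.} Suppose that $\kappa\ne0$ and that $S$ has density one. Enlarge $\mathbb K$ so that $\mathbb K\ne\mathbb Q$, and take for $\mathcal P$ the large split primes. They have density $\rho=1/[\mathbb K:\mathbb Q]<1$. We need two results from number theory.

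The first states that the number of $n\le X$ composed of primes in $\mathcal P$ has order $X(\log X)^{\rho-1}$, and that the number composed of the other primes has order $X(\log X)^{-\rho}$ [17]. The second is Hildebrand's theorem [18]. Call a set $\mathcal A$ stable if, for each prime $p$, the conditions $n\in\mathcal A$ and $pn\in\mathcal A$ are equivalent outside a set of density zero. If $\mathcal A$ is stable and has positive lower density, then $\{n:\ n,n+1\in\mathcal A\}$ has positive lower density.

Fix a small $\delta>0$ and let $\mathcal A=\{n:\ b(n)\le n^\delta\}$. Summing the first result over the values of $b(n)$, we find that the number of $n\le X$ with $b(n)\le X^{\delta/2}$ has order
\[
X(\log X)^{\rho-1}\sum_{b\le X^{\delta/2}}\frac1b\ \asymp\ X,
\]
where $b$ has no prime factor in $\mathcal P$. So $\mathcal A$ has positive lower density. In the same way, for fixed $Z$, only $O(X(\log X)^{\rho-1})=o(X)$ integers $n\le X$ have $X^\delta/Z\le b(n)\le ZX^\delta$. Since $b(pn)/b(n)$ is $1$ or $p$, the set $\mathcal A$ is stable. By Hildebrand's theorem and (\ref{den}), there is an $\varepsilon>0$ such that, for all large $X$,
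\begin{equation}\label{many}
\#\{I\in S:\ \varepsilon X\le I\le X,\ q_I\le Q\}\ge\varepsilon X,\qquad Q=X^{3\delta}.
\end{equation}

Let $X\to\infty$ through values for which every fraction $a\ne B$ with denominator at most $Q$ satisfies $|a-B|\ge Q^{-3}$. For rational $B$ all large $X$ qualify. For irrational $B$, take $Q+1$ to be the denominator of a convergent of $B$, so that $|a-B|\ge1/(2Q(Q+1))$. If $\delta$ is small enough, Lemma 2 applies to all these $a$ with $Y\le X^{1/4}$.

Fix such an $a$. Suppose that three values of $I$ in $[\varepsilon X,X]$ have $a_I=a$, with $k_1<k_2<k_3$, consecutive gaps at least $X^{2/3}$, and $k_3-k_1\le X^{5/6}$. Add the three relations (\ref{q1}) with weights $k_3-k_2$, $k_1-k_3$ and $k_2-k_1$. The terms $k\ell$ cancel, so that
\[
(k_3-k_1)\left[c\,\frac{(k_2-k_1)(k_3-k_2)}{k_1k_2k_3}+O(X^{-7/4})\right]\in\frac\pi8\,\mathbb Z .
\]
The first term in the bracket is at least a constant times $X^{-5/3}$, so the expression is positive. It is also $O(X^{-1/4})$. This is impossible for large $X$.

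Each interval of length $X^{5/6}$ therefore contains $O(X^{2/3})$ of these $I$, and $a$ is taken $O(X^{5/6})$ times in all. There are $O(X^{6\delta})$ fractions $a$, and the value $a=B$ is taken $o(X)$ times by the Proposition. For $\delta<1/36$ the total is $o(X)$, contrary to (\ref{many}).

For the last assertion of the theorem, the states $K=0$ of a symmetric or spherical top and the states (\ref{Phi}) have energies $B\lambda_I$. They revive at $t=\pi/B$ whatever their weights. \hfill$\Box$

\medskip
These results carry the cloning mechanism of [1,2] from the linear and symmetric rotors to all free rigid bodies. The restriction to $\eta=\pm1$ seen in [1] holds for every intelligent WP with infinite support, whatever the axis of the fractional revivals. Among asymmetric tops, only $\kappa=0$ admits cloning of intelligent WP with ample support. This is the lemniscatic case of Lam\'e's equation, whose possible arithmetic interest was noted in [11]. Two questions remain open. We have not classified supports of density zero, and for irrational algebraic $\kappa$ we have proved only part 2 of Theorem 2. Theorem 1 holds for all $\kappa$.

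\begin{center} REFERENCES \end{center}
\begin{description}
\item[{[1]}] Arvieu R and Rozmej P 1999 arXiv:quant-ph/9909022.
\item[{[2]}] Rozmej P and Arvieu R 1998 Phys. Rev. A 58 4314.
\item[{[3]}] Aragone C et al. 1974 J. Phys. A 7 L149;\\ Rashid M A 1978 J. Math. Phys. 19 1391.
\item[{[4]}] Averbukh I Sh and Perelman N F 1989 Phys. Lett. A 139 449.
\item[{[5]}] Poulsen M D et al. 2004 J. Chem. Phys. 121 783.
\item[{[6]}] Mizuse K et al. 2026 arXiv:2606.27458.
\item[{[7]}] Ray B S 1932 Z. Phys. 78 74.
\item[{[8]}] Pan F, Zhang Y-Z and Draayer J P 2016 arXiv:1609.05581.
\item[{[9]}] Ma Y, Khosla K E, Stickler B A and Kim M S 2020 Phys. Rev. Lett. 125 053604.
\item[{[10]}] Kramers H A and Ittmann G P 1929 Z. Phys. 53 553;\\ Whittaker E T and Watson G N 1927 \emph{A Course of Modern Analysis}, Ch. 23.
\item[{[11]}] Grosset M-P and Veselov A P 2005 arXiv:math-ph/0508068.
\item[{[12]}] Chudnovsky D V and Chudnovsky G V 1985 Lecture Notes in Math. 1135 52;\\ Dwork B 1990 Amer. J. Math. 112 749.
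\item[{[13]}] Katz N M and Mazur B 1985 \emph{Arithmetic Moduli of Elliptic Curves}, Sec. 12.4;\\ Silverman J H 1986 \emph{The Arithmetic of Elliptic Curves}, Ch. V.
\item[{[14]}] Atiyah M F and Macdonald I G 1969 \emph{Introduction to Commutative Algebra}, 5.23 and 5.24.
\item[{[15]}] Olver F W J 1974 \emph{Asymptotics and Special Functions}, Ch. 12.
\item[{[16]}] Hall R R 1971 Mathematika 18 71;\\ Ruzsa I Z 1971 Mat. Lapok 22 125.
\item[{[17]}] Serre J-P 1976 Enseign. Math. 22 227, Sec. 2.
\item[{[18]}] Hildebrand A 1985 Proc. Amer. Math. Soc. 95 517;\\ see also Tao T and Ter\"av\"ainen J 2019 arXiv:1904.05096, Sec. 1.3.
\end{description}

\end{document}
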